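\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\om}{\omega}
\newcommand{\aC}[1]{\overline{C_{#1}}}
\newcommand{\R}{\mathcal R}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Odd-hole-free minimally nonperfectly divisible graphs
with a bisimplicial vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We disprove Ho\`ang's conjecture that odd-hole-free graphs are perfectly
divisible. For every \(k\geq18\) we obtain infinitely many odd-hole-free
minimally nonperfectly divisible graphs of clique number \(k\), each with
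a cutvertex and a bisimplicial vertex of degree \(k+3\). When odd holes
are allowed, we obtain such graphs for every \(k\geq3\), with a
bisimplicial vertex of degree \(k+1\). Both degrees are the least
possible, and so is the bound \(k\geq3\). The case \(k=3\) is due to
Chen. We also show that for every odd-hole-free graph \(F\) there is an
odd-hole-free graph in which every set meeting all maximum cliques
contains an induced copy of \(F\).
\end{abstract}

\medskip
\noindent\textbf{Keywords.}
Perfect divisibility; odd-hole-free graph; minimally nonperfectly
divisible graph; bisimplicial vertex; clique cutset.

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020).}
05C17; 05C15; 05C69.

\section{Introduction}

We work with finite simple graphs, and write \(\chi\) for the chromatic
number and \(\om\) for the clique number. A graph is \emph{perfect} when
\(\chi=\om\) holds in each of its induced subgraphs. An \emph{odd hole} is
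an induced cycle of odd length at least five, and an \emph{odd antihole}
is an induced subgraph whose complement is such a cycle. A graph with no
odd hole is \emph{odd-hole-free}.

A \emph{perfect division} of a graph \(H\) is a partition \((A,B)\) of
\(V(H)\) with \(H[A]\) perfect and \(\om(H[B])<\om(H)\). In other words,
the \emph{perfect part} \(A\) induces a perfect graph and meets every
maximum clique. Ho\`ang \cite{Hoang2018} calls a graph \emph{perfectly
divisible} when each of its induced subgraphs with an edge has a perfect
division. A graph that fails to be perfectly divisible, although all its
proper induced subgraphs are, is \emph{minimally nonperfectly divisible},
or MNPD. A vertex is \emph{bisimplicial} when two cliques cover its
neighbourhood.

Ho\`ang conjectured that an MNPD graph has neither a clique cutset nor a
bisimplicial vertex \cite[Conjectures~1.2 and~4.5]{Hoang2026}. Chen
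\cite{Chen2026} refuted both statements with an infinite family of MNPD
graphs of clique number three, each having a cutvertex and a bisimplicial
vertex of degree four. That construction rests on a particular 15-vertex
graph of clique number three, and it uses odd holes to keep vertices out
of the perfect part. It leaves open the larger clique numbers, and it does
not touch the following older conjecture.

\begin{conjecture}[Ho\`ang {\cite{Hoang2018}, \cite[Conjecture~4.1]{Hoang2026}}]
\label{conj:odd}
Every odd-hole-free graph is perfectly divisible.
\end{conjecture}

The conjecture holds for banner-free graphs \cite{Hoang2018} and for
bull-free graphs \cite{ChudnovskySivaraman2019}; see \cite{HeShiWuYao2026}
for further cases. It holds for fork-free graphs as well, since Liu, Sun,
Wang, Wu and Zeng \cite{LiuEtAl2026} proved that all of these are perfectly
divisible. In the other direction, Ho\`ang's analogous conjecture for graphs
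of independence number at most three was disproved by Chen, Lan and Zhong
\cite{ChenLanZhong2026} using Ramsey graphs. Wang and Xia
\cite{WangXia2026} then showed that the Paley graph of order 17 is also a
counterexample to it.

Our main theorem extends Chen's result to every admissible clique number
and shows that it survives the exclusion of odd holes.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item For every \(k\geq3\) there are infinitely many pairwise
nonisomorphic MNPD graphs of clique number \(k\) that have a cutvertex and
a bisimplicial vertex of degree \(k+1\).
\item For every \(k\geq18\) there are infinitely many pairwise
nonisomorphic odd-hole-free MNPD graphs of clique number \(k\) that have a
cutvertex and a bisimplicial vertex of degree \(k+3\).
\end{enumerate}
In particular, Conjecture~\ref{conj:odd} is false.
\end{theorem}

The construction also shows that the conjecture cannot be repaired by
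replacing the perfect graphs with any other proper hereditary subclass of
the odd-hole-free graphs.

\begin{theorem}\label{thm:transversal}
For every odd-hole-free graph \(F\) there is an odd-hole-free graph \(G\)
such that, whenever \(A\subseteq V(G)\) meets all maximum cliques of
\(G\), the graph \(G[A]\) contains an induced copy of \(F\).
\end{theorem}

The parameters in Theorem~\ref{thm:main} compare with the known
restrictions as follows.
\begin{enumerate}
\item \emph{The degrees.} Hu, Xu and Zhuang showed that an MNPD graph of
clique number \(k\) has minimum degree at least \(k+1\)
\cite[Theorem~3.1]{HuXuZhuang2026}. Without odd holes the bound becomes
\(k+3\) (Proposition~\ref{prop:degree}). Both degrees in the theorem are
therefore optimal.
\item \emph{The range of \(k\) in general.} In a triangle-free MNPD graph,
each neighbourhood is an independent set of size at least three, so no
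vertex is bisimplicial. Thus the first part covers every possible clique
number.
\item \emph{The range of \(k\) without odd holes.} Every odd-hole-free
graph with no 4-clique is 4-colourable \cite{CRST2010}, and every one
with no triangle is bipartite. Taking two colour classes as the perfect
part shows that Conjecture~\ref{conj:odd} holds when \(\om\leq3\). We do
not settle the range \(4\leq k\leq17\).
\end{enumerate}

The main new ingredient is an odd-hole-free graph \(\Gamma\). In the
smallest version that we use, it has clique number 17 and contains a
16-clique \(R\) indexed by a \(4\times4\) grid. To each grid point \(i\)
belong two independent sets \(M_i\) and \(E_i\). If the perfect part
avoids \(R\), then it contains one of these two sets for each \(i\). The
sets \(M_i\) along any row form an odd antihole, and so does any choice of
one set \(E_i\) from each row. One of these two configurations must occur,
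so the perfect part has to meet \(R\). On the other hand, nested odd
antiholes force a large clique to lie outside the perfect part. Copies of
\(\Gamma\) glued along cliques make the two requirements incompatible.

The overall plan is that of \cite{Chen2026}: find a rooted graph whose root
is forced into the perfect part, and attach copies of it to a base graph
with a bisimplicial vertex. Charbit, Penev, Thomass\'e and Trotignon
\cite{CPTT2016} used repeated gluing along cliques in a related way, to
build perfect graphs of large clique-chromatic number.
Section~\ref{sec:rooted} constructs graphs rooted at a clique, and
Section~\ref{sec:gluing} reduces the root to one vertex.
Section~\ref{sec:auxiliary} describes the base graphs.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:family}, by passing to
minimal induced subgraphs of explicit graphs, and
Theorem~\ref{thm:transversal} is proved in Section~\ref{sec:transversal}.
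No step relies on computation.

\section{Preliminaries and the rooted graphs}\label{sec:rooted}

Two disjoint vertex sets are \emph{complete} to each other if all edges
between them are present, and \emph{anticomplete} if none is. For induced
subgraphs \(J\) and \(Q\) of one graph, \(J\cap Q\) is the subgraph induced
by their common vertices. We write \(\aC{n}\) for the complement of the
cycle \(C_n\).

\begin{theorem}[Strong Perfect Graph Theorem \cite{CRST2006}]\label{thm:spgt}
The perfect graphs are exactly the graphs with neither an odd hole nor an
odd antihole.
\end{theorem}

We use the following standard facts freely. Perfection is preserved by
taking complements and by substituting one perfect graph for a vertex of
another \cite{Lovasz1972}. Substitution also preserves the property of
being odd-hole-free, because an odd hole has no homogeneous set. Disjoint
unions and joins are special cases of substitution.

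To \emph{glue} two graphs along a clique is to identify a clique of one
with a clique of the same size in the other, adding no edges. Every clique
and every odd hole of the result lies in one of the two graphs, and its
chromatic number is the larger of theirs. Hence gluing preserves both
perfection and the absence of odd holes.

For \(b\geq2\), the graph \(\aC{2b+1}\) has clique number \(b\) and
chromatic number \(b+1\), and its proper induced subgraphs are perfect.
For \(b\geq3\) it is odd-hole-free. Indeed, each vertex has just two
nonneighbours, so an odd hole would be a 5-cycle, and its complement would
be an induced 5-cycle of \(C_{2b+1}\).

For an integer \(j\geq2\), a \emph{division at level \(j\)} of a graph
\(J\) is a partition \((A,B)\) of \(V(J)\), with empty parts allowed, such
that \(J[A]\) is perfect and \(\om(J[B])<j\). When \(J\) has an edge, its
perfect divisions are its divisions at level \(\om(J)\). A division at
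level \(j\) restricts to a division at level \(j\) of each induced
subgraph.

Let \(k\geq3\). A \emph{\(k\)-guard} is a pair \((D,R)\), where \(D\) is a
graph with \(\om(D)\leq k\) and the \emph{root} \(R\) is a nonempty clique
of \(D\), satisfying two conditions.
\begin{itemize}
\item[(G1)] No division \((A,B)\) of \(D\) at level \(k\) has
\(R\subseteq B\).
\item[(G2)] Let \(J\) be an induced subgraph of \(D\), let
\(\max\{2,\om(J)\}\leq j\leq k\), and let \(B_0\subseteq R\cap V(J)\) with
\(|B_0|<j\). Unless both \(j=k\) and \(B_0=R\), the graph \(J\) has a
division \((A,B)\) at level \(j\) with \(B\cap R=B_0\).
\end{itemize}
So a guard imposes one constraint on its root at level \(k\), and none at
lower levels. We begin with a guard that is allowed to contain odd holes.

\begin{lemma}\label{lem:W}
For every \(k\geq3\) there is a \(k\)-guard \((W_k,R)\) with \(|R|=k-1\).
\end{lemma}

\begin{proof}
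Take a \((k-1)\)-clique \(R\), a \(k\)-clique \(Y\), and a set \(C\)
inducing \(\aC{2k+1}\), pairwise anticomplete. For each \(x\in C\) and
\(y\in Y\), add a vertex \(s_{xy}\) with neighbourhood \(R\cup\{x,y\}\).
The added vertices form an independent set \(S\). The resulting graph
\(W_k\) has clique number \(k\).

For (G1), suppose that \((A,B)\) is a division at level \(k\) with
\(R\subseteq B\). Then \(S\subseteq A\), and \(A\) contains some
\(y\in Y\). Deleting an independent set from \(C\) leaves the complement of
a path on \(2k-1\) vertices as an induced subgraph, and hence leaves a
\(k\)-clique. So \(A\) contains two adjacent vertices \(x,x'\in C\). Now
\((x,s_{xy},y,s_{x'y},x')\) is an odd hole in \(A\), a contradiction.

For (G2), suppose first that \(|B_0|\leq j-2\) or that \(J\) avoids \(S\).
Let \(B\) consist of \(B_0\) and \(S\cap V(J)\), together with one vertex
of \(C\) if \(C\subseteq V(J)\). In that event \(j=k\geq3\). In all cases
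\(B\) has no \(j\)-clique, and the remaining vertices induce a disjoint
union of perfect graphs.

Suppose instead that \(|B_0|=j-1\) and that \(J\) meets \(S\). Since
\(\om(J)\leq j\), we have \(R\cap V(J)=B_0\). Since the case \(j=k\),
\(B_0=R\) is excluded, we have \(j<k\). Thus \(C\not\subseteq V(J)\), so
the part of \(J\) in \(C\cup Y\) is perfect and has a \(j\)-colouring. Let
\(A\) be the union of \(S\cap V(J)\) and one colour class. Then \(J[A]\) is
bipartite, and \(J-A\) is the disjoint union of \(B_0\) and a
\((j-1)\)-colourable graph.
\end{proof}

We next define the graph \(\Gamma\). Its input is a list of graphs
\(F_0,F_1,\ldots,F_a\) with proper colourings. The graph \(F_0\) uses
exactly the colours \(1,\ldots,a\), and for \(1\leq s\leq a\) the graph
\(F_s\) uses exactly the colours \(1,\ldots,b_s\). Put
\[
 I=\{(s,t):1\leq s\leq a,\ 1\leq t\leq b_s\},\qquad m=|I|.
\]
The vertex set of \(\Gamma\) has three parts.
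\begin{itemize}
\item The set \(M\) induces the disjoint union of \(F_1,\ldots,F_a\). We
write \(M_{s,t}\) for the set of vertices of colour \(t\) in \(F_s\).
\item The set \(E\) induces the graph obtained from \(F_0\) by
substituting an independent set \(\{x^1,\ldots,x^{b_s}\}\) for each vertex
\(x\) of colour \(s\), for every \(s\). We put
\[
 E_{s,t}=\{x^t:x\text{ has colour }s\text{ in }F_0\},\qquad
 E_s=E_{s,1}\cup\cdots\cup E_{s,b_s}.
\]
Each \(E_s\) is independent.
\item The set \(R=\{r_i:i\in I\}\) is a clique.
\end{itemize}
The set \(M\) is complete to \(E\), and \(r_i\) is adjacent to all vertices
of \(M\cup E\) except those in \(M_i\cup E_i\). The sets
\(V_i=\{r_i\}\cup M_i\cup E_i\), for \(i\in I\), partition \(V(\Gamma)\).
Each of them induces a complete bipartite graph together with an isolated
vertex.

\begin{lemma}\label{lem:Gamma}
The graph \(\Gamma\) has the following three properties.
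\begin{enumerate}
\item Its clique number is \(m+1\).
\item If \(A\subseteq M\cup E\) meets every maximum clique of \(\Gamma\),
then \(\Gamma[A]\) contains an induced copy of one of \(F_0,\ldots,F_a\).
\item If \(F_0,\ldots,F_a\) are odd-hole-free, then so is \(\Gamma\).
\end{enumerate}
\end{lemma}

\begin{proof}
A clique has at most two vertices in \(V_i\), and it has two only if it
meets both \(M_i\) and \(E_i\). This cannot happen for two distinct indices
\((s,t)\) and \((s',t')\). If \(s\neq s'\), then \(M_{s,t}\) is
anticomplete to \(M_{s',t'}\), and if \(s=s'\), then \(E_{s,t}\) is
anticomplete to \(E_{s',t'}\). So \(\om(\Gamma)\leq m+1\). Equality holds
because
\begin{equation}\label{eq:cliques}
 (R\setminus\{r_i\})\cup\{x,y\}
 \qquad(i\in I,\ x\in M_i,\ y\in E_i)
\end{equation}
is a clique. This proves (i).

For (ii), the set \(A\) meets all the cliques \eqref{eq:cliques}, so for
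each \(i\) it contains \(M_i\) or \(E_i\). If for some \(s\) it contains
every \(M_{s,t}\), then it contains \(F_s\). Otherwise there is, for each
\(s\), an index \(t_s\) with \(E_{s,t_s}\subseteq A\). These sets together
induce a copy of \(F_0\).

For (iii), the graph \(\Gamma[M\cup E]\) is obtained from odd-hole-free
graphs by substitution. So any odd hole of \(\Gamma\) contains some
\(r_i\). The nonneighbours of \(r_i\) on the hole form an induced path in
the complete bipartite graph \(\Gamma[M_i\cup E_i]\). This path has fewer
than four vertices, so the hole has length five. Write it as
\((r_i,u,x,y,w)\) with \(x\in M_i\) and \(y\in E_i\). Every nonneighbour of
\(y\) other than \(r_i\) lies in \(E\), so \(u\in E\). Every nonneighbour
of \(x\) other than \(r_i\) lies in \(M\), so \(w\in M\). But then \(uw\)
is a chord.
\end{proof}

For \(m\geq16\), let \(\Gamma_m\) be the graph \(\Gamma\) with
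\[
 a=4,\quad (b_1,b_2,b_3,b_4)=(4,4,4,m-12),\quad
 F_0=\aC{7},\quad F_s=\aC{2b_s-1}\ \ (1\leq s\leq4),
\]
where each antihole is given an optimal colouring.

\begin{lemma}\label{lem:Gamma-guard}
For every \(m\geq16\), the pair \((\Gamma_m,R)\) is an odd-hole-free
\((m+1)\)-guard with \(|R|=m\).
\end{lemma}

\begin{proof}
All five input graphs are imperfect and odd-hole-free, so
Lemma~\ref{lem:Gamma} gives everything except (G2). Let \(J\), \(j\) and
\(B_0\) be as in (G2), and put \(U=V(J)\). We will repeatedly use the fact
that a maximal clique of \(J\) contains any given vertex of \(J\) or one of
its nonneighbours.

If some \(r_i\in U\) lies outside \(B_0\), take
\(A=U\cap\bigl((R\setminus B_0)\cup V_i\bigr)\). This set induces the join
of a clique and a bipartite graph, which is perfect. It contains \(r_i\)
and all its nonneighbours in \(J\), so it meets every maximum clique of
\(J\), as required.

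We may therefore assume that \(B_0=R\cap U\). If \(\om(J)<j\), take
\(A=\varnothing\). So assume that
\begin{equation}\label{eq:gain}
 \om(J)=j>|R\cap U|.
\end{equation}
If \(R\subseteq U\), this is the case excluded in (G2). Hence we can fix
\((s_0,t_0)\in I\) with \(r_{s_0,t_0}\notin U\). We need a set
\(A\subseteq U\setminus R\) that induces a perfect graph and meets every
maximum clique of \(J\).

Call a vertex of \(U\cap(M_i\cup E_i)\) \emph{loose} if \(r_i\notin U\).
The nonneighbours in \(J\) of a loose vertex of \(M\) all lie in \(M\), and
likewise for \(E\). If \(E\) contains a loose vertex, let \(A\) consist of
that vertex and its nonneighbours in \(J\). The members of \(A\) are copies
of at most three vertices of \(F_0\), so \(J[A]\) is perfect and we are
done.

Now suppose that \(E\) contains no loose vertex. For \(1\leq s\leq4\),
define \(A_s\) by the first rule that applies.
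\begin{itemize}
\item If \(F_s\) contains a loose vertex, choose one, say \(u_s\). Let
\(A_s\) consist of \(u_s\) and its nonneighbours in \(U\cap V(F_s)\).
\item If \(s=s_0\), let \(A_s=U\cap V(F_s)\).
\item Let \(A_s=U\cap E_s\).
\end{itemize}
Put \(A=A_1\cup\cdots\cup A_4\). No \(F_s\) with \(s\geq1\) lies wholly in
\(A\): the first rule takes at most three of its vertices, and when the
second rule applies, \(U\) avoids \(M_{s_0,t_0}\). So \(J[A\cap M]\) is
perfect. The set \(A\) avoids \(E_{s_0}\), so \(J[A\cap E]\) is obtained by
substituting independent sets into a proper induced subgraph of \(F_0\),
and it too is perfect. Their join \(J[A]\) is therefore perfect.

Let \(S\) be a maximum clique of \(J\). By \eqref{eq:gain}, some
\(i=(s,t)\) satisfies \(|S\cap V_i|>|U\cap\{r_i\}|\). If \(r_i\in U\), then
\(S\) meets both \(M_i\) and \(E_i\). If \(r_i\notin U\), then \(S\)
contains a loose vertex of \(V_i\), which must lie in \(M_i\). In either
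case \(S\) meets \(F_s\), and so \(S\cap M\subseteq V(F_s)\). If \(F_s\)
has a loose vertex, then \(S\) contains \(u_s\) or a nonneighbour of
\(u_s\). That vertex lies in \(M\), hence in \(F_s\), hence in \(A_s\). If
\(F_s\) has no loose vertex, then \(S\) meets both \(M_i\) and \(E_i\), so
it meets \(A_s\) under either of the last two rules.
\end{proof}

\section{A gluing lemma}\label{sec:gluing}

The next lemma plays the part of the rooted product lemma in
\cite[Section~3]{Chen2026}, with cliques in place of single roots.

\begin{lemma}\label{lem:gluing}
Let \(\R\) be a family of cliques of a graph \(Q\). Form \(G\) by gluing a
separate \(k\)-guard \((D_R,R)\) to \(Q\) along each \(R\in\R\).
\begin{enumerate}
\item If \((A,B)\) is a division of \(G\) at level \(k\), then no member of
\(\R\) is contained in \(B\).
\item Let \(J\) be an induced subgraph of \(G\), let \(2\leq j\leq k\), and
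suppose that \(\om(J\cap D_R)\leq j\) for all \(R\in\R\). Let \((A,B)\) be
a division of \(J\cap Q\) at level \(j\). If \(j<k\), or if no member of
\(\R\) is contained in \(B\), then \((A,B)\) extends to a division of \(J\)
at level \(j\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), restrict the division to \(D_R\) and apply (G1). For (ii), each
\(B\cap R\) is a clique in \(B\), so it has fewer than \(j\) vertices. By
(G2), the graph \(J\cap D_R\) has a division at level \(j\) that agrees
with \((A,B)\) on \(R\cap V(J)\). Take the union of all these divisions
and \((A,B)\). Its first part induces a graph obtained from perfect graphs
by gluing along cliques. Any clique in its second part lies in \(Q\) or in
one \(D_R\), and so has fewer than \(j\) vertices.
\end{proof}

To reduce the root to a single vertex, we use a graph that grows a clique
outside the perfect part one vertex at a time. Given a nonempty graph \(X\)
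and an integer \(\ell\geq1\), construct \(T(X,\ell)\) and a family of
cliques, called \emph{branches}, as follows. Start with one vertex \(r\)
and the branch \(\{r\}\). For each branch \(K\) with \(|K|<\ell\), add a
new set \(X_K\) that induces a copy of \(X\) and is complete to \(K\), and
declare \(K\cup\{x\}\) a branch for each \(x\in X_K\). No other edges are
added. Every branch contains \(r\), and each step glues the join of \(K\)
and \(X_K\) to the existing graph along \(K\).

\begin{lemma}\label{lem:tree}
Let \(T=T(X,\ell)\) and \(p=\om(X)\).
\begin{enumerate}
\item We have \(\om(T)\leq\ell+p-1\). If \(X\) is odd-hole-free, so is
\(T\).
\item If \(A\subseteq V(T)\setminus\{r\}\) and \(T[A]\) has no induced copy
of \(X\), then some branch of size \(\ell\) is disjoint from \(A\).
\item Suppose that \(X\) is \(C_5\) or \(\aC7\). Let \(J\) be an induced
subgraph of \(T\), and let \(B_0\subseteq\{r\}\cap V(J)\). Then \(V(J)\)
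has a partition \((A,B)\) such that \(B\cap\{r\}=B_0\), the graph \(J[A]\)
is perfect, and
\[
 \om(J[B])\leq\max\{1,\ \om(J)-p+1\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the description by gluing. For (ii), the branch
\(\{r\}\) is disjoint from \(A\). Any branch \(K\) of size less than
\(\ell\) that is disjoint from \(A\) extends by a vertex of
\(X_K\setminus A\) to a larger such branch.

For (iii), let \(B\) consist of \(B_0\) and one vertex from each set
\(X_K\) that lies wholly in \(J\). Each set \(A\cap(K\cup X_K)\) induces
the join of a clique and a proper induced subgraph of \(X\). So \(J[A]\) is
obtained from perfect graphs by gluing. Now let \(S\subseteq B\) be a
clique with at least two vertices, and choose a smallest branch \(K\) with
\(S\subseteq K\cup X_K\). By this choice \(S\) meets \(X_K\). Hence
\(X_K\subseteq V(J)\), and \(S\) has exactly one vertex in \(X_K\).
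Replacing that vertex by a \(p\)-clique of \(X_K\) shows that
\(|S|-1+p\leq\om(J)\).
\end{proof}

\begin{proposition}\label{prop:vertex-guard}
For every \(k\geq3\) there is a \(k\)-guard whose root is a single vertex.
For \(k\geq18\) it can be chosen odd-hole-free.
\end{proposition}

\begin{proof}
Let \(k\geq3\) and \(T=T(C_5,k-1)\). Form \(D\) by gluing a copy of the
guard \(W_k\) along each branch of size \(k-1\). Then \(\om(D)\leq k\), and
we claim that \((D,\{r\})\) is a \(k\)-guard.

In a division at level \(k\) with \(r\in B\), Lemma~\ref{lem:tree}(ii)
would give a branch of size \(k-1\) inside \(B\), contrary to
Lemma~\ref{lem:gluing}(i). This proves (G1). Now let \(J\), \(j\) and
\(B_0\) be as in (G2). Lemma~\ref{lem:tree}(iii) gives a division
\((A,B)\) of \(J\cap T\) at level \(j\) with \(B\cap\{r\}=B_0\). If
\(j=k\), then \(r\notin B\), so \(B\) contains no branch. Thus the division
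extends to \(J\) by Lemma~\ref{lem:gluing}(ii).

\smallskip\noindent\emph{The odd-hole-free guard.}
Let \(k\geq18\). Since \(\om(\aC7)=3\), the branches can now have only
\(k-2\) vertices, and we use two layers of guards. Put \(T=T(\aC7,k-2)\).
Form \(T'\) by gluing a copy of the \((k-1)\)-guard \(\Gamma_{k-2}\) along
each branch of size \(k-2\). Form \(D\) from \(T'\) by gluing a copy of the
\(k\)-guard \(\Gamma_{k-1}\) along every \((k-1)\)-clique of every copy of
\(\Gamma_{k-2}\). The graph \(D\) is odd-hole-free, and \(\om(D)\leq k\).

For (G1), suppose that \((A,B)\) is a division of \(D\) at level \(k\) with
\(r\in B\). By Lemma~\ref{lem:tree}(ii), some branch \(K\) of size \(k-2\)
lies in \(B\). Consider the copy of \(\Gamma_{k-2}\) glued along \(K\). By
Lemma~\ref{lem:gluing}(i), none of its \((k-1)\)-cliques lies in \(B\). So
\((A,B)\) restricts to a division of this copy at level \(k-1\) with its
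root inside \(B\). This contradicts Lemma~\ref{lem:Gamma-guard}.

For (G2), let \(J\), \(j\) and \(B_0\) be given, and put
\(j'=\min\{j,k-1\}\). Lemma~\ref{lem:tree}(iii) gives a partition \((A,B)\)
of \(V(J\cap T)\) with \(B\cap\{r\}=B_0\), with \(J[A]\) perfect, and with
\[
 \om(J[B])\leq\max\{1,j-2\}<j'.
\]
No branch of size \(k-2\) lies in \(B\). For \(j<k\) this follows from the
displayed bound, and for \(j=k\) it holds because \(r\notin B\). The part
of \(J\) in each copy of \(\Gamma_{k-2}\) has clique number at most \(j'\).
Lemma~\ref{lem:gluing}(ii), applied with \(k-1\) and \(j'\) in place of
\(k\) and \(j\), therefore extends \((A,B)\) to a division of \(J\cap T'\)
at level \(j'\). This is also a division at level \(j\), and its second
part has no \((k-1)\)-clique. A second application of
Lemma~\ref{lem:gluing}(ii) extends it to \(J\).
\end{proof}

\section{The auxiliary graphs
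\texorpdfstring{\(\boldsymbol{Q_t}\)}{Qt}}\label{sec:auxiliary}

We treat the two parts of Theorem~\ref{thm:main} together. In this section
and the next, either \(X=C_5\) and \(k\geq3\), or \(X=\aC7\) and
\(k\geq18\). Put \(d=k+1\) in the first case and \(d=k+3\) in the second.

\begin{lemma}\label{lem:core}
There is a graph \(O\), whose vertex set is the disjoint union of a
\((k-1)\)-clique \(K\) and a set \(X_0\) inducing \(X\), and there is a
vertex \(v\in X_0\), such that
\begin{enumerate}
\item \(v\) is complete to \(K\), and \(\om(O)=k\);
\item \(O-v\) is perfect;
\item \(v\) is bisimplicial and has degree \(d\);
\item \(O\) is odd-hole-free if \(X=\aC7\).
\end{enumerate}
\end{lemma}

\begin{proof}
For \(X=C_5\), let \(X_0\) induce the cycle \((v,u_1,u_2,u_3,u_4)\). Split
\(K\) into nonempty sets \(K_1\) and \(K_4\). Join \(u_1\) to \(K_1\),
join \(u_4\) to \(K_4\), and join \(v\) to \(K\). The graph \(O-v\) arises
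from a 6-cycle by substituting cliques, so it is perfect, and its clique
number is \(k-1\). The neighbourhood of \(v\) is the union of the cliques
\(K_1\cup\{u_1\}\) and \(K_4\cup\{u_4\}\).

For \(X=\aC7\), we describe the complement \(L\) of \(O\). It consists of
the cycle \((v,u_1,\ldots,u_6)\) and a set \(K\) of \(k-1\) leaves. Each
leaf is attached to one of \(u_1,\ldots,u_5\), and each of these five
vertices receives at least one leaf. The vertices of \(L\) are covered by
the edge \(u_6v\) and five stars, so the independent set \(K\cup\{v\}\) of
\(L\) is a largest one. This gives (i). The forest \(L-v\) is bipartite,
which gives (ii). It also shows that two cliques of \(O\) cover
\(N_O(v)=K\cup\{u_2,u_3,u_4,u_5\}\), which gives (iii). Finally, \(L\) has
neither a triangle nor a 5-cycle. So it has no odd antihole, and (iv)
follows.
\end{proof}

Fix \(t\geq1\) and a vertex \(z_0\in K\). We extend \(O\) by a chain of
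pieces, each glued at a single vertex. For \(i=1,\ldots,t\) in turn, do the
following.
\begin{itemize}
\item Glue a copy of \(X\) at \(z_{i-1}\). Call its vertex set \(X_i\), and
choose \(y_i\in X_i\setminus\{z_{i-1}\}\).
\item Glue a \(k\)-clique \(Y_i\) at \(y_i\), and choose
\(z_i\in Y_i\setminus\{y_i\}\).
\end{itemize}
Put
\[
 Z=(K\setminus\{z_0\})\cup\{z_t\}\cup
 \bigcup_{i=1}^t\bigl(Y_i\setminus\{y_i,z_i\}\bigr).
\]
At each \(z\in Z\), glue one more copy of \(X\), with vertex set \(X^z\).
The resulting graph is \(Q_t\). It has clique number \(k\), and it is
odd-hole-free when \(X=\aC7\). The vertices of the sets
\[
 X_0\setminus\{v\},\qquad
 X_i\setminus\{z_{i-1},y_i\}\ \ (1\leq i\leq t),\qquad
 X^z\setminus\{z\}\ \ (z\in Z)
\]
are called \emph{marked}. The unmarked vertices are \(v\), the \(y_i\), the
\(z_i\) and the members of \(Z\).

\begin{lemma}\label{lem:base}
For every \(t\geq1\), the following statements hold.
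\begin{enumerate}
\item No division \((A,B)\) of \(Q_t\) at level \(k\) has all marked
vertices in \(A\).
\item For each \(w\in\{v,z_0,\ldots,z_t\}\), the graph \(Q_t-w\) has a
division \((A,B)\) at level \(k\) with all marked vertices in \(A\).
\item Every induced subgraph of \(Q_t\) with clique number at most \(j\),
where \(j\geq2\), has a division at level \(j\).
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a division as in (i) exists. Since \(X\) is imperfect, the
sets \(X^z\) force \(Z\subseteq B\). In particular \(z_t\in B\). If
\(z_i\in B\) with \(i\geq1\), then the clique \(Y_i\) forces \(y_i\in A\),
and \(X_i\) then forces \(z_{i-1}\in B\). Hence \(z_0\in B\), and so
\(K\subseteq B\). Now \(v\in B\) gives a \(k\)-clique in \(B\), while
\(v\in A\) gives \(X_0\subseteq A\). Both are impossible.

For (ii), put the marked vertices in \(A\) and \(Z\setminus\{w\}\) in
\(B\). If \(w=v\), put every \(y_i\) in \(A\) and every \(z_i\) in \(B\).
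If \(w=z_h\), put
\[
 z_0,\ldots,z_{h-1},\ y_{h+1},\ldots,y_t\in A,\qquad
 v,\ y_1,\ldots,y_h,\ z_{h+1},\ldots,z_t\in B.
\]
In each case \(A\) omits \(v\), a vertex of each \(X_i\) with \(i\geq1\),
and a vertex of each \(X^z\). So \(A\) induces a perfect graph in every
piece, and hence in \(Q_t\). The set \(B\) has at most two vertices in each
of these copies of \(X\). It omits a vertex of each \(Y_i\), and it meets
\(O\) in a proper subset of \(K\cup\{v\}\). Thus \(B\) has no \(k\)-clique.

For (iii), every piece of \(Q_t\) has a vertex whose deletion leaves a
perfect graph. So the given subgraph is \((j+1)\)-colourable within each
piece, and therefore as a whole. Take two colour classes for \(A\) and the
other \(j-1\) for \(B\).
\end{proof}

\section{The infinite families}\label{sec:family}

We first record the lower bounds on degrees. The first bound, and the
argument for it, are due to Hu, Xu and Zhuang
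\cite[Theorem~3.1]{HuXuZhuang2026}.

\begin{proposition}\label{prop:degree}
Let \(G\) be an MNPD graph. Every vertex of \(G\) has degree at least
\(\om(G)+1\), and at least \(\om(G)+3\) if \(G\) is odd-hole-free.
\end{proposition}

\begin{proof}
Let \(u\in V(G)\). By minimality, \(G-u\) has a division \((A,B)\) at level
\(\om(G)\), whereas \(G\) has none. Since \(u\) cannot be added to \(B\),
it has at least \(\om(G)-1\) neighbours in \(B\). Since it cannot be added
to \(A\), Theorem~\ref{thm:spgt} puts it on an odd hole or odd antihole
inside \(A\cup\{u\}\). So \(u\) has at least two neighbours in \(A\). If
\(G\) is odd-hole-free, then \(u\) lies on an antihole with at least seven
vertices, and it has at least four neighbours in \(A\).
\end{proof}

Form \(G_t^\ast\) from \(Q_t\) by gluing, at each marked vertex, a copy of
a \(k\)-guard from Proposition~\ref{prop:vertex-guard}. When \(X=\aC7\),
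use the odd-hole-free guard, so that \(G_t^\ast\) is odd-hole-free. In both
cases \(\om(G_t^\ast)=k\).

\begin{lemma}\label{lem:ambient}
For every \(t\geq1\), the following statements hold.
\begin{enumerate}
\item The graph \(G_t^\ast\) has no perfect division.
\item If an induced subgraph \(J\) of \(G_t^\ast\) has an edge but no
perfect division, then \(\om(J)=k\) and \(J\) contains
\(v,z_0,\ldots,z_t\).
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gluing}(i), a perfect division of \(G_t^\ast\) would have
all marked vertices in its perfect part. Its restriction to \(Q_t\) would
contradict Lemma~\ref{lem:base}(i). This proves (i).

For (ii), put \(j=\om(J)\). If \(j<k\), then \(J\cap Q_t\) has a division
at level \(j\) by Lemma~\ref{lem:base}(iii), and
Lemma~\ref{lem:gluing}(ii) extends it to a perfect division of \(J\). So
\(j=k\). If \(J\) omits one of \(v,z_0,\ldots,z_t\), then
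Lemma~\ref{lem:base}(ii) gives a division of \(J\cap Q_t\) at level \(k\)
with no marked vertex in \(B\). Lemma~\ref{lem:gluing}(ii) again extends it
to a perfect division of \(J\), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take \(X=C_5\) for part (i) and \(X=\aC7\) for part (ii). Among the induced
subgraphs of \(G_t^\ast\) that have an edge and no perfect division, choose
a minimal one, \(G_t\). It exists by Lemma~\ref{lem:ambient}(i), and it is
MNPD. It is odd-hole-free when \(X=\aC7\). By Lemma~\ref{lem:ambient}(ii),
it has clique number \(k\) and contains \(v,z_0,\ldots,z_t\).

All neighbours of \(v\) in \(G_t^\ast\) lie in \(O\). So
Lemma~\ref{lem:core} shows that \(v\) is bisimplicial in \(G_t\) and has
degree at most \(d\). By Proposition~\ref{prop:degree}, its degree is
exactly \(d\).

The graph \(G_t\) is connected, since otherwise divisions of its components
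at level \(k\) would combine into a perfect division. Every path from \(v\)
to \(z_1\) in \(G_t^\ast\) passes through \(z_0\), so \(z_0\) is a
cutvertex of \(G_t\). Finally, \(|V(G_t)|>t\), so the graphs \(G_t\) fall
into infinitely many isomorphism classes.
\end{proof}

\section{Sets meeting all maximum cliques}\label{sec:transversal}

Lemma~\ref{lem:Gamma} and the first two parts of Lemma~\ref{lem:tree} apply
to arbitrary input graphs. When minimality is not required, they are all we
need. In particular, the following proof with \(F=\aC7\) is the shortest
route to a counterexample to Conjecture~\ref{conj:odd}.

\begin{proof}[Proof of Theorem~\ref{thm:transversal}]
We may assume that \(F\) is nonempty. Put \(p=\om(F)\) and \(a=\chi(F)\).
Construct \(\Gamma\) with each of \(F_0,\ldots,F_a\) an optimally coloured
copy of \(F\), so that \(m=a^2\). Substitute a \(p\)-clique for every
vertex of \(\Gamma\). By Lemma~\ref{lem:Gamma}, the resulting graph
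\(\Gamma^+\) is odd-hole-free and has clique number \(p(m+1)\). The clique
\(R\) becomes a clique \(R^+\) of size \(pm\).

To build \(G\), start with a copy of \(F\), and glue to each of its
vertices a copy of \(T(F,pm)\) at the vertex \(r\). Then, along every
branch of size \(pm\), glue a copy of \(\Gamma^+\) by its clique \(R^+\).
By Lemma~\ref{lem:tree}(i), the graph \(G\) is odd-hole-free and
\(\om(G)=p(m+1)\).

Suppose that \(A\) meets every maximum clique of \(G\), but \(G[A]\) has no
induced copy of \(F\). Some vertex of the initial copy of \(F\) lies
outside \(A\). By Lemma~\ref{lem:tree}(ii), some branch of size \(pm\) is
then disjoint from \(A\). Consider the copy of \(\Gamma^+\) glued along it,
and let \(A'\) be the set of vertices of \(\Gamma\) whose \(p\)-cliques in
this copy meet \(A\). The set \(A'\) avoids \(R\). It meets every maximum
clique of \(\Gamma\), because each such clique becomes a maximum clique of
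\(G\). By Lemma~\ref{lem:Gamma}(ii), \(\Gamma[A']\) contains an induced
copy of \(F\). Choosing one vertex of \(A\) from each of the corresponding
\(p\)-cliques gives an induced copy of \(F\) in \(G[A]\), a contradiction.
\end{proof}

It follows that allowing any fixed number of perfect parts does not rescue
the conjecture.

\begin{corollary}\label{cor:many}
For every \(n\geq1\) there is an odd-hole-free graph in which no union of
\(n\) sets, each inducing a perfect graph, meets all maximum cliques.
\end{corollary}

\begin{proof}
We use an example from \cite{ScottSeymour2016}. Start with one vertex and,
\(h\) times, substitute \(\aC7\) for every vertex. The resulting
odd-hole-free graph \(F\) has \(7^h\) vertices, independence number \(2^h\)
and clique number \(3^h\). For large \(h\) we have
\(\chi(F)\geq(7/2)^h>n\,\om(F)\), so \(n\) perfect induced subgraphs cannot
cover \(F\). Apply Theorem~\ref{thm:transversal} to \(F\).
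\end{proof}

In Theorem~\ref{thm:transversal} the clique number of \(G\) exceeds that of
\(F\). The theorem therefore does not decide the conjecture of Ho\`ang and
McDiarmid \cite{HoangMcDiarmid2002} that every odd-hole-free graph with an
edge splits into two parts of smaller clique number. Our graphs contain
induced 4-cycles, so they also leave open Ho\`ang's conjecture that
even-hole-free graphs are perfectly divisible
\cite[Conjecture~4.4]{Hoang2026}.

\end{document}
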